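\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The maximum number of copies of a graph\\ in graphs without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopylov determined the maximum number of edges in a 2-connected $n$-vertex graph with circumference less than $k$, and Luo proved that his extremal graphs $H_{n,k,a}$ also contain the most cliques of each size. We extend this from cliques to all graphs. If $F$ has $m$ vertices and maximum degree at most $\Delta$, and $n\ge k\ge c\,m\Delta/\ln(\Delta+1)$ for a suitable absolute constant $c$, then one of the graphs $H_{n,k,a}$ contains the most copies of $F$. The condition on $k$ is best possible up to the value of $c$. We obtain the same result for connected graphs with no path on $k$ vertices.
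\end{abstract}

\section{Introduction}

Erd\H{o}s and Gallai~\cite{EG} proved that an $n$-vertex graph with circumference less than $k$ has at most $\frac12(k-1)(n-1)$ edges. Kopylov~\cite{Kopy} found the exact maximum for 2-connected graphs, and Luo~\cite{Luo} extended his result from edges to cliques. The extremal graphs are as follows.

\medskip
{\bf Definition}. For $1\le a<k/2$ and $n\ge k-a$, the graph $H_{n,k,a}$ consists of a clique $K$ on $k-a$ vertices and an independent set $B$ of $n-k+a$ further vertices, all with the same neighborhood $A\subseteq K$, where $|A|=a$. We write $\cN(F,G)$ for the number of copies of $F$ in $G$.
\medskip

For $a\ge2$, the graph $H_{n,k,a}$ is 2-connected and has circumference less than $k$.

\begin{thm}[Kopylov~\cite{Kopy} for $s=2$, Luo~\cite{Luo}]\label{luo}
Let $n\ge k\ge5$, $s\ge 2$ and $t=\lfloor\frac{k-1}2\rfloor$. Every 2-connected $n$-vertex graph $G$ with circumference less than $k$ satisfies
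\[\cN(K_s,G)\le\max\{\cN(K_s,H_{n,k,2}),\ \cN(K_s,H_{n,k,t})\}.\]
\end{thm}

Ning and Peng~\cite{NP} added a minimum degree condition to this theorem. Lu, Yuan and Zhang~\cite{LYZ} replaced $K_s$ by a complete bipartite graph, and Zhang~\cite{Zhang} by a complete multipartite graph. Ai, Lei, Ning and Shi~\cite{ALNS} showed that some $H_{n,k,a}$ maximizes any parameter that does not decrease under edge addition or under the Kelmans operation; see also~\cite{feas}. That operation can destroy copies of graphs as small as $C_4$ and $2K_2$, so their theorem does not cover general subgraph counts.

For other graphs $F$, earlier work concerns the two ends of the range of $n$. When $n$ is large in terms of $k$, Gy\H{o}ri, Salia, Tompkins and Zamora~\cite{GSTZ} estimated the number of paths and cycles, and Zhao and Wang~\cite{ZW} counted cycles exactly, proving a conjecture of Zhu et al.~\cite{Zhu}. For nonhamiltonian graphs, that is, for $n=k$, F\"uredi, Kostochka and Luo~\cite{FKL} treated every $F$ once $n$ is large in terms of $F$ and a prescribed minimum degree. There is a parallel line of work on forbidden cliques. Morrison et al.~\cite{MNNRW} proved that the Tur\'an graph maximizes the number of copies of any $F$ among large $K_{r+1}$-free graphs when $r$ is large, and Zhao, Kang and Wang~\cite{ZKW} showed that $r$ linear in $|V(F)|$ suffices.

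Our main result covers every graph $F$ and every $n\ge k$.

\begin{thm}\label{main}
There is an absolute constant $c_0$ with the following property. Let $F$ be a graph with $m$ vertices, at least one edge, and maximum degree at most $\Delta$. Let
\[n\ge k\ge \frac{c_0\,m\Delta}{\ln(\Delta+1)}\]
and $t=\lfloor\frac{k-1}2\rfloor$. Every 2-connected $n$-vertex graph $G$ with circumference less than $k$ satisfies
\begin{equation}\label{eq:main}
\cN(F,G)\le\max_{2\le a\le t}\cN(F,H_{n,k,a}).
\end{equation}
If equality holds, then $G\subseteq H_{n,k,a}$ for some $2\le a\le t$.
\end{thm}

Thus $k$ of order $m^2/\ln m$ suffices for all $m$-vertex graphs. For paths, cycles and other graphs of bounded degree, $k$ of order $m$ suffices. Theorem~\ref{luo} needs no such condition on $k$, but for general $F$ it cannot be weakened by more than a constant factor. We do not determine the best constant, and our $c_0$ is very large.

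\begin{thm}\label{sharp}
There is an absolute constant $c_1>0$ such that the following holds for all sufficiently large $m$ and all $1\le\Delta<m$. For some $m$-vertex graph $F$ with maximum degree at most $\Delta$ and some $k\ge c_1m\Delta/\ln(\Delta+1)$, inequality \eqref{eq:main} fails for infinitely many 2-connected graphs $G$ with circumference less than $k$.
\end{thm}

The intermediate values of $a$ in \eqref{eq:main} are also needed, as an example in Section~4 shows. Next we state the version for the $k$-vertex path $P_k$.

\begin{thm}\label{paths}
Let $F$, $n$ and $k$ be as in Theorem~\ref{main}. Every connected $P_k$-free graph $G$ on $n$ vertices satisfies
\[\cN(F,G)\le\max_{1\le a\le (k-2)/2}\cN(F,H_{n,k-1,a}).\]
\end{thm}

Without the connectivity assumption on $G$ we get the following.

\begin{cor}\label{cor}
Let $F$, $n$ and $k$ be as in Theorem~\ref{main}.
\begin{itemize}
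\item[(a)] If $F$ is connected, then the maximum of $\cN(F,G)$ over $n$-vertex $P_k$-free graphs is attained by a graph whose components are copies of $K_{k-1}$, except possibly for one smaller clique or one graph $H_{n',k-1,a}$.
\item[(b)] If $F$ is 2-connected, then the maximum over $n$-vertex graphs with circumference less than $k$ is attained by a connected graph whose blocks are copies of $K_{k-1}$, except possibly for one smaller clique or one graph $H_{n',k,a}$.
\end{itemize}
\end{cor}

Kopylov and Luo delete vertices of degree at most $a$ one at a time until $k-a$ vertices remain. To count a general $F$, we also need to know where the neighbors of the deleted vertices lie.

\medskip
{\bf Definition}. A \emph{$(k,a)$-decomposition} of $G$ consists of sets $A\subseteq K\subseteq V(G)$ with $|A|=a$ and $|K|=k-a$, and a partition of $B=V(G)\setminus K$ into \emph{layers} $S_1,S_2,\dots$, with the following properties. For every $y\in S_i$, the set $N^*(y)=N(y)\setminus(S_1\cup\dots\cup S_{i-1})$ satisfies
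\begin{itemize}
\item[(D1)] $|N^*(y)|\le a$;
\item[(D2)] $|N^*(y)\setminus(A\cup S_i)|\le\frac{19}{20}\,|A\setminus N(y)|$.
\end{itemize}

\begin{thm}\label{structure}
Let $n\ge k\ge7$ and $t=\lfloor\frac{k-1}2\rfloor$. Every 2-connected $n$-vertex graph $G$ with circumference exactly $k-1$ has a $(k,a)$-decomposition for some $2\le a\le t$. It can be chosen so that $A$ contains any one prescribed dominating vertex of $G$, and so that if $a=2$, then $N(y)\subseteq A$ for all $y\in B$.
\end{thm}

Property (D1) alone gives $\cN(K_s,G)\le\cN(K_s,H_{n,k,a})$ for all $s$, which is the count behind Theorem~\ref{luo}. We prove Theorem~\ref{structure} in Section~2 and Theorem~\ref{main} in Section~3. The remaining proofs are in Section~4.

\section{Proof of Theorem \ref{structure}}

We use the locally maximal cycles of Ma and Ning~\cite{MN}, their version of the Bondy--Chv\'atal closure~\cite{BC}, and P\'osa's rotations~\cite{Posa}. Our division into two cases also follows~\cite{MN}. The configuration in (P3) below is the fan, or broom, used in~\cite{LN,Zhu}.

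Write $N_X(y)=N(y)\cap X$ and $d_X(y)=|N_X(y)|$. On an oriented path or cycle, $z^+$ and $z^-$ denote the successor and predecessor of $z$, and likewise for sets.

Let $C$ be a longest cycle of $G$ and let $W=V(C)$. Vertices not in $W$ are \emph{outer}. Choose $C$ and an outer vertex $v_1$ so that $d_W(v_1)$ is as large as possible. An \emph{ear} is a path with distinct ends in $W$ whose interior is a nonempty set of outer vertices. A path or cycle is \emph{local} if its outer vertices are consecutive on it.

Let $G^*\supseteq G$ be an edge-maximal graph on $V(G)$ with no local cycle of length at least $k$. In $G^*$, no outer vertex has two consecutive neighbors on $C$. Also, if $x\in W$ and $y$ are nonadjacent in $G^*$, then they are the ends of a local path on at least $k$ vertices.

\begin{lem}[cf.\ Ma and Ning~\cite{MN}]\label{closure}
In $G^*$, any two nonadjacent vertices $x,y\in W$ satisfy $d_W(x)+d_W(y)\le k-1$.
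\end{lem}

\begin{proof}
Take such a path $P$, and let $x=w_1,\dots,w_h=y$ be its vertices in $W$, in order. No vertex of $W\setminus V(P)$ is adjacent to both $x$ and $y$. For all but one $i<h$, the pair $w_iw_{i+1}$ is an edge of $P$. For these $i$, the pairs $xw_{i+1}$ and $yw_i$ are not both edges, since they would give a local cycle on $V(P)$. Hence the degree sum is at most $(k-1-h)+h$.
\end{proof}

We will find $2\le a\le t$ and sets $A\subseteq K\subseteq W$ with $|A|=a$ and $|K|=k-a$ such that one of the graphs $G$ and $G^*$ has all three of the following properties. Here $B_0=W\setminus K$, so $|B_0|=a-1$.
\begin{itemize}
\item[(P1)] Every $y\in B_0$ has $d_W(y)\le a$ and $|N_K(y)\setminus A|\le4(a-d_K(y))$.
\item[(P2)] Every outer vertex $y$ has $|N_W(y)\setminus A|\le9(a-d_W(y))$.
\item[(P3)] If $y_1\dots y_p$ is a path of outer vertices, $z_0\in N_W(y_p)$, and $Z=N_W(y_1)\cup\{z_0\}$ has at least two elements, then $|Z|+p-1\le a$.
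\end{itemize}
Note that by (P3) every ear has at most $a-1$ interior vertices.

\medskip
\noindent{\bf Case 1:} \emph{$G^*[W]$ has a clique on $k-t$ vertices.}
\smallskip

In this case we work in $G^*$. Let $K$ be a largest clique in $W$ and put $a=k-|K|\le t$. Since $G$ has an ear, $K\ne W$, so $a\ge2$. Every vertex not in $K$ has a nonneighbor in $K$; for outer vertices this holds because they have at most $t<|K|$ neighbors in $W$. By Lemma~\ref{closure}, each $y\in B_0$ has $d_W(y)\le(k-1)-(k-a-1)=a$.

For $y\notin K$, a \emph{$y$-path} is a local path on at least $k$ vertices that starts at $y$, ends in $K$, and contains $K$. To obtain one, take a long local path from $y$ to a nonneighbor in $K$ and append the missing vertices of $K$. We have
\begin{equation}\label{pred}
\text{\em on a $y$-path, $z^-\notin K$ for every $z\in N_K(y)$.}
\end{equation}
Otherwise, if $x$ is the last vertex of the path $P$, then $y\overrightarrow Pz^-x\overleftarrow Pzy$ is a local cycle on $V(P)$.

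Choose $y\notin K$ with $d_K(y)$ maximum. Put $A_0=N_K(y)$ and $|A_0|=a-g$, and fix a $y$-path $P$ with last vertex $x$. A \emph{run} is a maximal subpath of $P$ inside $K$. Each run is preceded by a vertex of $B_0$ or by the last outer vertex of $P$, so there are at most $a$ runs. By \eqref{pred}, each vertex of $A_0$ starts a run. Therefore $g\ge0$, at most $g$ runs start at a vertex not in $A_0$, and
\[|B_0\setminus A_0^-|\le(a-1)-(a-g-1)=g.\]

Suppose that $\ell\ge1$ runs other than the last one have two or more vertices. Let $w^-w$ be the first edge of $P$ inside $K$, and apply \eqref{pred} to the $y$-path $y\overrightarrow Pw^-x\overleftarrow Pw$. It shows that neither the last run of $P$ nor any of the later $\ell-1$ of these runs starts in $A_0$. So $\ell\le g$. Let $X$ be the set of vertices of $K$ that are next to a vertex of $V(G)\setminus K$ on $P$. We have shown that $A_0\subseteq X$ and $|X\setminus A_0|\le2g$.

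For $z\in A_0$, the path $z^-\overleftarrow Py\,z\overrightarrow Px$ is a $z^-$-path. Every vertex of $K\setminus\{z\}$ has the same neighbors on it as on $P$. So \eqref{pred} gives
\begin{equation}\label{inX}
N_K(y')\subseteq X\qquad\text{for all }y'\in A_0^-.
\end{equation}
Let $A$ be any $a$-set with $A_0\subseteq A\subseteq K$. We claim that
\begin{equation}\label{align}
|N_K(v)\setminus A|\le4(a-d_K(v))\qquad\text{for all }v\notin K.
\end{equation}
Consider the predecessors of the vertices of $N_K(v)$ on a $v$-path. None is in $K$, at most one is outer, and at most $g$ lie in the set $B_0\setminus A_0^-$ above. By \eqref{inX}, $|N_K(v)\setminus X|\le g+1$. Thus $|N_K(v)\setminus A|\le3g+1$. As $a-d_K(v)\ge g$, this proves \eqref{align} unless $d_K(v)=a$.

If $d_K(v)=a$, then $g=0$, $X=A_0=A$ and $B_0\subseteq A_0^-$. So every vertex of $K$ with a neighbor in $B_0$ lies in $A_0$. The converse is clear if $y\in B_0$. If $y$ is outer, it holds because every run but the first is preceded by a vertex of $B_0$, and the first run is a single vertex followed by a vertex of $B_0$. Hence $N_K(y)$ is exactly the set of vertices of $K$ with a neighbor in $B_0$. The same argument applies with $v$ in place of $y$, so $N_K(v)=A$. This proves \eqref{align} and (P1).

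Now let $v$ be outer. The successors on $C$ of its neighbors are not adjacent to $v$ or to each other, since otherwise there is a local cycle of length $k$. At most one of them is in $K$, so $d_{B_0}(v)\le(a-1)-(d_W(v)-1)=a-d_W(v)$. By \eqref{align},
\[|N_W(v)\setminus A|\le4(a-d_W(v))+5d_{B_0}(v)\le9(a-d_W(v)),\]
which is (P2).

For (P3), let $Q_z$ be the maximal, possibly empty, segment of $C$ inside $B_0\setminus Z$ that directly follows $z\in Z$. Let $z'$ be the vertex after this segment. Call $z$ \emph{open} if $z'\notin Z$; in that case $z'\in K$. Any two vertices of $Z$ are joined by an ear, which can be taken to have $p$ interior vertices if one of them is $z_0$. We make two observations.
\begin{itemize}
\item If $z$ is not open, then an ear can replace $Q_z$ on $C$. So $|Q_z|\ge1$, and $|Q_z|\ge p$ if $z_0\in\{z,z'\}$.
\item If $z\ne w$ are open, then an ear from $z$ to $w$, followed by $w\overleftarrow Cz'w'\overrightarrow Cz$, is a local cycle containing $W\setminus(Q_z\cup Q_w)$. So $|Q_z|+|Q_w|\ge1$, and $|Q_z|+|Q_w|\ge p$ if $z_0\in\{z,w\}$.
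\end{itemize}
In particular, at most one $Q_z$ is empty. If some $|Q_z|\ge p$, then $\sum_z|Q_z|\ge p+|Z|-2$. Otherwise $z_0$ and the vertex $w$ of $Z$ preceding it are both open, $|Q_{z_0}|+|Q_w|\ge p$, and no $Q_z$ with $z\ne z_0$ is empty. This gives the same bound. Since $\sum_z|Q_z|\le a-1$, (P3) follows.

\medskip
\noindent{\bf Case 2:} \emph{$G^*[W]$ has no clique on $k-t$ vertices.}
\smallskip

In this case we work in $G$ and take $a=t$. In (P3), the set $Z$ cuts $C$ into $|Z|$ nonempty gaps, and the two gaps next to $z_0$ have at least $p$ vertices each. So $k-1\ge2(|Z|+p-1)$, and (P3) holds.

Let $A_0=N_W(v_1)$, $|A_0|=t-g$ and $Y=A_0^+\cap A_0^-$, with successors taken on $C$. The $t-g$ gaps of $A_0$ are nonempty and have at most $t+g+1$ vertices in total. Hence $|Y|\ge t-3g-1$. Since $C$ is longest, each of $A_0^+$ and $A_0^-$ is independent and contains at most one neighbor of any given outer vertex.

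Suppose first that $g=0$. Then every gap is a single vertex, except possibly for one gap of two vertices. Take $A=A_0$, and let $B_0$ consist of $t-1$ vertices of $Y$. As $W\setminus A=A^+\cup A^-$, we have $N_W(y)\subseteq A$ for $y\in B_0$, which gives (P1). An outer vertex $v$ has at most one neighbor in $W\setminus A$, because two would have to be consecutive on $C$. So (P2) can fail only if $d_W(v)=t$ and, after reversing $C$ if necessary, $N_W(v)=(A\setminus\{z\})\cup\{z^+\}$ for some $z\in A$. Then $z^{++}\notin A$. Let $z_2,z_3$ be the next two vertices of $A$ after $z$. Since $t\ge3$, we obtain the cycle $z_3\,v\,z^+z^{++}z_2\,v_1\,z\overleftarrow Cz_3$ of length $k$, a contradiction.

Now suppose that $g\ge1$. Replacing $y\in Y$ by $v_1$ gives another longest cycle, so $d_W(y)\le t-g$ by the choice of $C$ and $v_1$. Let $R=\{x\in W:d_W(x)>t\}$ and $T=W\setminus R$. By Lemma~\ref{closure}, $R$ is a clique in $G^*$. So $|R|\le k-t-1\le t+1$ and $|T|\ge t$. Choose a $(t-1)$-set $B_0$ with $Y\subseteq B_0\subseteq T$ that spans as many edges as possible. Call $y\in B_0$ \emph{tight} if it has $t$ neighbors in $K=W\setminus B_0$. We claim that
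\[\text{\em $B_0$ can be chosen so that all tight vertices have the same neighbors in $K$.}\]
A tight vertex is not in $Y$ and has no neighbor in $B_0$. If $y\neq y'$ are tight and $y$ has a neighbor $w\in T$, then replacing $y'$ by $w$ increases the number of edges in $B_0$. So whenever there are two tight vertices, each has $t$ neighbors in $R$.

Suppose that $y,y'$ are tight and $N_W(y)\ne N_W(y')$. Then $|R|=t+1$, $k=2t+2$ and $|T|=t$. Write $N_W(y)=R\setminus\{x\}$ and $N_W(y')=R\setminus\{x'\}$. Since $R\cup\{y\}$ is not a clique in $G^*$, Lemma~\ref{closure} shows that $x$ has at most $t+1$ neighbors in $G^*[W]$. So $y'$ is its only neighbor in $T$. Similarly $y$ is the only neighbor of $x'$ in $T$. Hence no third vertex of $T$ has $t$ neighbors in $R$. The set $T\setminus\{y'\}$ contains $B_0\setminus\{y'\}$, so it is also an optimal choice, and it has at most one tight vertex. This proves the claim.

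Let $A=N_K(y)$ for a tight vertex $y$. If there is none, let $A$ be any $t$-subset of $K$. Since $|K\setminus A|\le2$, (P1) holds. An outer vertex has at most $1+|B_0\setminus Y|+2\le3g+3$ neighbors in $W\setminus A$ and at most $t-g$ neighbors in $W$. So (P2) holds as well.

\medskip
It remains to build the layers. We work in the graph in which (P1)--(P3) hold.

\begin{lem}\label{layer}
Every nonempty set $U$ of outer vertices has a nonempty subset $S$ such that $d_W(y)+d_U(y)+d_{U\setminus S}(y)\le a$ for all $y\in S$.
\end{lem}

\begin{proof}
Consider the longest paths $u_0u_1\dots u_p$ with $u_0\in W$, with $u_1,\dots,u_p$ outer, and with $u_p\in U$. Let $S$ be the set of their last vertices. Fix such a path and let $y=u_p$. The path contains $N_U(y)$. If $u_i$ is adjacent to $y$, then the path $u_0\dots u_iu_p\dots u_{i+1}$ shows that $u_{i+1}\notin U\setminus S$.

Suppose that $y$ has a neighbor $z\in W\setminus\{u_0\}$. The path $zu_p\dots u_1$ shows that $u_1\notin U\setminus S$. So $\{u_1\}$, $N_U(y)^+$ and $N_{U\setminus S}(y)$ are disjoint, and $d_U(y)+d_{U\setminus S}(y)\le p-1$. Now (P3) gives the result.

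Otherwise the path contains $L=N_{W\cup U}(y)$, and we may assume that $L\neq\emptyset$. Let $u_h$ be the first vertex of $L$. There are two disjoint paths from $W$ to $\{u_h,\dots,u_p\}$, each meeting both sets only in its ends, one of which ends at $u_h$. For $h=0$ this holds because deleting $u_0$ leaves a connected graph. For $h\ge1$ it follows by augmenting the path $u_0\dots u_h$, as in the proof of Menger's theorem~\cite[Section 3.3]{Die}. Let the other path end at $u_j$, and let $u_i$ be the last vertex of $L$ before $u_j$. The two paths and $u_h\dots u_iu_p\dots u_j$ form an ear. Its interior contains the disjoint sets $N_{U\setminus S}(y)$ and $L^+\setminus\{u_{i+1}\}$. Hence $d_{U\setminus S}(y)+|L|-1\le a-1$.
\end{proof}

Apply Lemma~\ref{layer} repeatedly to the set $U$ of remaining outer vertices to obtain $S_1,S_2,\dots$, and take $B_0$ as the last layer. Then (D1) holds. For $y\in S_i$ and $O=N^*(y)\setminus S_i$, condition (D2) is equivalent to $|O\setminus A|\le19(a-|O|)$. For $y\in B_0$ this follows from (P1). For outer $y$ we have $|O|=d_W(y)+d'$, where $d'=d_{U\setminus S_i}(y)\le a-|O|$ by Lemma~\ref{layer}. So (P2) gives
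\[|O\setminus A|\le9(a-|O|+d')+d'\le19(a-|O|).\]
Deleting edges preserves (D1) and (D2), so in both cases we have a decomposition of $G$.

If $a=2$, then every ear has one interior vertex, so by 2-connectivity the outer vertices are independent. Each of them has at least two neighbors in $W$, and so does the single vertex of $B_0$. By (P1) and (P2), all these neighbors lie in $A$. Finally, a dominating vertex lies in $K$, and hence in $A$, in each of the constructions above. The only exception is when $A$ was an arbitrary $t$-subset of $K$, and then we choose $A$ to contain it. \qed

\section{Proof of Theorem \ref{main}}

Let $\inj(F,G)=|\mathrm{Aut}(F)|\,\cN(F,G)$ be the number of embeddings of $F$ in $G$, and write $(x)_j=x(x-1)\cdots(x-j+1)$. Isolated vertices of $F$ multiply $\inj(F,G)$ by a factor that is the same for all $n$-vertex graphs $G$. So we may assume that $F$ has none.

For an independent set $I$ of $F$, put $p=|I|$, $j=|N_F(I)|$ and $r=m-p-j$. Sorting embeddings by the preimage of $B$ gives
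\begin{equation}\label{formula}
\inj(F,H_{n,k,x})=\sum_IT_I(x),\qquad T_I(x)=(n-k+x)_p\,(x)_j\,(k-x-j)_r.
\end{equation}

\begin{lem}\label{count}
There is an absolute constant $c_2$ such that the following holds for $n\ge k\ge c_2m\Delta/\ln(\Delta+1)$. If an $n$-vertex graph $G$ has a $(k,a)$-decomposition with $2\le a\le t=\lfloor\frac{k-1}2\rfloor$, then either $G\subseteq H_{n,k,a}$ or
\[\inj(F,G)<M:=\max_{a-1\le x\le t}\inj(F,H_{n,k,x}).\]
\end{lem}

\begin{proof}
We bound $\inj(F,G)$ by a sum over independent sets $I$ and compare it with \eqref{formula}. Terms with small $j$ are compared with $T_I(a)$, and the others with $T_I(x)$ for a larger $x$.

Fix an integer $\lambda$ so large that
\begin{equation}\label{lambda}
\sum_{j\ge2}800\,\lambda j^2e^{9600j}(2/\lambda)^j<1,
\end{equation}
and let $c_2=10^5\lambda$. Note that $k\ge c_2m$. Put
\[d=\min\{a,\Delta\},\qquad\eta=\frac{\ln(d+1)}{200d},\qquad\theta=(d+1)^{-1/(4d)}=e^{-50\eta}\le1-40\eta.\]
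Since $\ln(x+1)/x$ is decreasing,
\begin{equation}\label{eta}
\eta\ge\frac{c_2m}{200k}\qquad\text{and}\qquad\eta\ge\frac{\ln(a+1)}{200a}\ge\frac1{200a}.
\end{equation}
Call $y\in B$ \emph{full} if $A\subseteq N(y)$. By (D1), a full vertex has $N^*(y)=A$. Let $q$ be the proportion of vertices of $B$ that are not full. If $q=0$, then $G\subseteq H_{n,k,a}$, so assume that $q>0$.

\medskip
\noindent\emph{Step 1: seeds.} Given an embedding $\phi$, let $\Gamma$ be the set of vertices of $F$ that are mapped into $B$ and have no neighbor mapped to an earlier layer. The neighbors of $u\in\Gamma$ are mapped into $N^*(\phi(u))$, so $F[\Gamma]$ has maximum degree at most $d$. A \emph{seed} of $\phi$ is an independent set $I\subseteq\Gamma$ that meets every component of $F[\Gamma]$. For every seed $I$,
\begin{equation}\label{descend}
\text{\em if $\phi(w)\in S_i$, then some path of $F$ from $w$ to $I$ is mapped into $S_1\cup\dots\cup S_i$.}
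\end{equation}
Indeed, we can move to earlier layers until we reach $\Gamma$, and then move inside a component of $F[\Gamma]$, which is mapped into one layer.

A component of $F[\Gamma]$ with $s$ vertices has at least $\theta^{-(s-1)}$ nonempty independent sets. If $s\le d+1$, the singletons suffice, as $s\ge(d+1)^{(s-1)/d}$ by concavity of the logarithm. Otherwise let $h=\lfloor s/(d+1)\rfloor$. Then $s<4hd$, and greedy choice gives at least $\frac1{h!}\prod_{i=0}^{h-1}(s-i(d+1))\ge(d+1)^h$ independent $h$-sets.

Multiplying over the components, we see that the sum of $\theta^{|\Gamma\setminus I|}$ over the seeds $I$ of $\phi$ is at least $1$. Therefore
\[\inj(F,G)\le\sum_I\Omega_I,\qquad\text{where}\quad\Omega_I=\sum_{\phi\text{ with seed }I}\theta^{|\Gamma\setminus I|}.\]
By \eqref{descend}, $\Omega_\emptyset\le(k-a)_m=T_\emptyset(a)$.

\medskip
\noindent\emph{Step 2: exposing an embedding.} Fix $I\ne\emptyset$, an edge $u_0w_0$ of $F$ with $u_0\in I$, and then an injection $\psi:I\to B$. Let $\Omega_\psi$ be the contribution to $\Omega_I$ of the embeddings that extend $\psi$. We expose such an embedding $\phi$ one vertex at a time.

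Each vertex of $F$ is \emph{placed} (its image is revealed), \emph{deferred}, or \emph{unexposed}. Each vertex that is not placed has a \emph{list}. At the start the vertices of $I$ are placed and all others are unexposed. The vertices of $N_F(I)$ have list $A$ and the rest have list $K$.

As long as some vertex placed in $B$ has an unexposed neighbor, choose such a vertex $u$ with $y=\phi(u)$ in the earliest possible layer $S_i$. Choose an unexposed neighbor $w$ of $u$. Ties are broken by a fixed rule. Let $D=A\setminus N(y)$, with one exception: if $w=w_0$, $y$ is full and $\psi(u_0)$ is not, let $D$ consist of one fixed vertex of $A\setminus N(\psi(u_0))$. In either case $\phi(w)\notin D$. Now apply the first rule that fits.
\begin{itemize}
\item[(E1)] If $a\le k/3$ and $w\notin N_F(I)$, place $w$.
\item[(E2)] If $|D|>a/2$, place $w$.
\item[(E3)] Otherwise, place $w$ if $\phi(w)\notin A$. If $\phi(w)\in A$, defer $w$ and delete $D$ from its list.
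\end{itemize}
The step has \emph{weight} $\theta$ if $w$ is placed in $S_i$, and weight $1$ otherwise.

By \eqref{descend} and the choice of $u$, every vertex mapped to a layer before $S_i$ is already placed and has no unexposed neighbor. Hence $\phi(w)\in N^*(y)$, and if $\phi(w)\in S_i$, then $w\in\Gamma\setminus I$. So the product of the weights of all steps is at least $\theta^{|\Gamma\setminus I|}$. When the process stops, all of $N_F(I)$ is exposed, and by \eqref{descend} all unexposed vertices are mapped into $K$. By (D1) and (D2), the possible placements of $w$ outside $A$ have total weight at most
\begin{equation}\label{weight}
\theta\,|N^*(y)\setminus A|+(1-\theta)\,|N^*(y)\setminus(A\cup S_i)|\le\Big(1-\frac{1-\theta}{20}\Big)|D|\le(1-2\eta)|D|.
\end{equation}

\medskip
\noindent\emph{Step 3: small neighborhoods.} Call $j$, and also $I$, \emph{small} if $1\le j\le1+\eta a/16$, and \emph{large} if $j>1+\eta a/16$. Put $Q=(a)_j(k-a-j)_r$. We claim that for small $I$,
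\begin{equation}\label{small}
\Omega_\psi\le Q,\qquad\text{and}\qquad\Omega_\psi\le(1-\eta/a)Q\quad\text{if $\psi(u_0)$ is not full.}
\end{equation}
For a state of the process, let $R$ be the number of injections that send every unplaced vertex into its list, with no regard to the images of placed vertices. Initially $R=Q$. In a final state, $R$ is at least the number of embeddings that lead to this state.

For a state in which $w$ is about to be exposed, let $\Sigma$ be the weighted sum of the values of $R$ over the possible next states. By backward induction, \eqref{small} follows if we show that always $\Sigma\le R$, and that $\Sigma\le(1-\eta/a)R$ when $w=w_0$ and $D\ne\emptyset$.

Let $R'$ count the injections as above of the unplaced vertices other than $w$. Let $R'_x$ count those that avoid $x$. Then $R$ is the sum of $R'_x$ over the list of $w$, and placing $w$ changes $R$ to $R'$. We may assume that $R'>0$. Under (E1), $\Sigma\le aR'\le(k-a-m)R'\le R$. Under (E2) and (E3), we first show that
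\begin{equation}\label{free}
R'_x\ge(1-\eta/2)R'\qquad\text{for all }x\in A.
\end{equation}
Choose one of the $R'$ injections uniformly at random. Given all other images, the image of a vertex is uniform on the unused part of its list. So the vertices with lists of size at least $k/6$ cover $x$ with probability at most $m/(k/6-m)\le12m/k\le\eta/4$, by \eqref{eta}. All lists have size at least $a/2$, so we are done if $a>k/3$.

If $a\le k/3$, then $w\in N_F(I)$, and every unplaced vertex outside $N_F(I)$ has list $K$. Hence the restriction of our injection to the at most $j-1$ other unplaced vertices of $N_F(I)$ is also uniform. These vertices cover $x$ with probability at most $(j-1)/(a/2-j+1)\le4(j-1)/a\le\eta/4$. This proves \eqref{free}.

Under (E2), inequalities \eqref{weight} and \eqref{free} give
\[\Sigma\le(a-2\eta|D|)R'\le(1-\eta)aR'\le R-\eta aR'/2.\]
Under (E3) they give
\[\Sigma\le R-\sum_{x\in D}R'_x+(1-2\eta)|D|R'\le R-\eta|D|R'.\]
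So $\Sigma\le R$, and $\Sigma\le R-\eta R'$ if $D\ne\emptyset$. Since $R\le aR'$ for $w=w_0$, we have proved \eqref{small}. The vertex $\psi(u_0)$ is not full for a proportion $q$ of the injections $\psi$. Hence
\begin{equation}\label{smallsum}
\Omega_I\le(1-q\eta/a)\,T_I(a)\qquad\text{for small }I.
\end{equation}

\medskip
\noindent\emph{Step 4: large neighborhoods.} Let $I$ be large and put $x=\lambda a+j$. Then $j\ge2$ and $a<16j/\eta$, so \eqref{eta} gives
\begin{equation}\label{largea}
a<e^{3200j}\qquad\text{and}\qquad x+j\le\frac{jk}{4m}\le\frac k4.
\end{equation}
Run the process of Step 2, but now place every exposed vertex. Each step has at most $a\le k-a-m$ outcomes. By backward induction, a state with $j'$ unexposed vertices in $N_F(I)$ and $r'$ other unexposed vertices is reached by at most $a^{j'}(k-a)_{r'}$ embeddings. Thus $\Omega_\psi\le a^j(k-a)_r$ for every $\psi$.

Choose $I_0\subseteq I$ with $|I_0|\le j$ and $N_F(I_0)=N_F(I)$. For all but a proportion at most $jq$ of the injections $\psi$, every vertex of $\psi(I_0)$ is full. Then $N_F(I)$ is mapped into $A$, and by \eqref{descend} only $I$ is mapped into $B$. So $\Omega_\psi\le Q$ for these $\psi$. With $U_I=(n-k+a)_p\,a^j(k-a)_r\ge T_I(a)$, we get
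\begin{equation}\label{largesum}
\Omega_I\le T_I(a)+jqU_I\le(1-q\eta/a)\,T_I(a)+2jqU_I\qquad\text{for large }I.
\end{equation}

By \eqref{largea}, we have $a<x\le t$ and
\[\frac{(k-a)_r}{(k-x-j)_r}\le\Big(1+\frac{2(x+j)}k\Big)^m\le e^{j/2}\le2^j.\]
Also $(x)_j\ge(\lambda a)^j$. Hence $U_I\le(2/\lambda)^jT_I(x)$.

Let $E=M-T_\emptyset(a)$, so that $E\ge T_\emptyset(a-1)-T_\emptyset(a)>0$. Since $T_\emptyset(x)=(k-x)_m$ is convex in $x$,
\[\sum_{J\ne\emptyset}T_J(x)\le M-T_\emptyset(x)\le E+(x-a)E\le2\lambda ajE.\]
The value of $x$ depends on $I$ only through $j$. Grouping the large sets by $j$ and using \eqref{eta}, \eqref{largea} and \eqref{lambda}, we obtain
\[\frac{a}{\eta}\sum_{I\text{ large}}2jU_I\le\sum_{j\text{ large}}800\,a^3\lambda j^2(2/\lambda)^jE<E.\]
Finally, $\sum_{I\ne\emptyset}T_I(a)\le E$. So \eqref{smallsum} and \eqref{largesum} yield
\[\inj(F,G)<T_\emptyset(a)+(1-q\eta/a)E+q\eta E/a=M.\qedhere\]
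\end{proof}

We now prove Theorem~\ref{main} with $c_0=3c_2$. Suppose first that $G$ has circumference less than $k/3$. Then every subgraph of $G$ has a vertex of degree at most $k/3\le\frac{19}{20}t$. Deleting such vertices one by one gives a $(k,t)$-decomposition whose layers are single vertices, and Lemma~\ref{count} applies.

Otherwise let the circumference be $k'-1$, where $k/3<k'\le k$, and take a $(k',a)$-decomposition from Theorem~\ref{structure}. If $a=2$, then $G\subseteq H_{n,k',2}$. If $a\ge3$, apply Lemma~\ref{count} with $k'$ in place of $k$. Since $H_{n,k',x}\subseteq H_{n,k,x}$, either $G$ is a subgraph of one of the graphs in \eqref{eq:main}, or \eqref{eq:main} holds strictly. \qed

\section{Proof of Theorem \ref{sharp}, Theorem \ref{paths}, and Corollary \ref{cor}}

{\em Proof of Theorem \ref{sharp}}.
Put
\[d=\min\{\Delta,\lfloor m/2\rfloor-1\},\qquad h=\Big\lfloor\frac m{d+1}\Big\rfloor\ge2,\qquad t=\Big\lfloor\frac{md}{13\ln(2d+2)}\Big\rfloor,\qquad k=2t+1.\]
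For large $m$ we have $d\ge\Delta/3$ and $t\ge4d+1$. In particular, $k$ is as large as required. Let $F$ consist of $F_0=hK_{d+1}$ and $m-h(d+1)$ isolated vertices. It suffices to compare embeddings of $F_0$.

Let $G$ be the join of $K_2$ with $(n-2)/(t-1)$ disjoint copies of $K_{t-1}$, where $n\to\infty$. This graph is 2-connected and has circumference $2t$. Sending the components of $F_0$ into different copies of $K_{t-1}$ gives
\[\inj(F_0,G)\ge(1-o(1))\,n^h\big((t-2)_d\big)^h\ge(1-o(1))\,n^h\big((t)_d/2\big)^h,\]
because $(t-2)_d/(t)_d\ge(1-\frac d{t-1})^2\ge\frac9{16}$.

The graph $F_0$ has $(d+1)^h$ largest independent sets, each with $j=hd$. So \eqref{formula} gives, for all $a\le t$,
\[\inj(F_0,H_{n,k,a})\le(d+1)^h(t)_{hd}\,n^h+o(n^h)\le\Big((d+1)(t)_d\,e^{-(h-1)d^2/(2t)}\Big)^hn^h+o(n^h).\]
Since $m<(h+1)(d+1)\le6(h-1)d$, we have $(h-1)d^2/(2t)>\ln(2d+2)$. Hence, for large $n$, the graph $G$ has more copies of $F$ than every $H_{n,k,a}$. \qed

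\medskip
To see that the values $a=2$ and $a=t$ do not suffice in \eqref{eq:main}, take $F=K_{30}\cup K_2$ and $n=101k$. If $k\to\infty$ and $a/k\to\xi$, then by \eqref{formula},
\[k^{-32}\inj(F,H_{n,k,a})\to\big((1-\xi)^{30}+30(100+\xi)\xi^{29}\big)\big((1-\xi)^2+2(100+\xi)\xi\big).\]
This limit equals $1$ at $\xi=0$, is less than $1$ at $\xi=1/2$, and exceeds $2$ at $\xi=1/30$.

\medskip
{\em Proof of Theorem \ref{paths}}.
As before, we may assume that $F$ has no isolated vertices. Let a longest path of $G$ have $\ell\le k-1$ vertices. If $\ell<k/3$, then deleting vertices of degree at most $k/3$ gives a $(k-1,\lfloor\frac{k-2}2\rfloor)$-decomposition, and Lemma~\ref{count} applies.

Otherwise add a dominating vertex $v_0$ to $G$. The new graph is 2-connected and has circumference $\ell+1$. By Theorem~\ref{structure}, it has an $(\ell+2,a)$-decomposition with $v_0\in A$. Deleting $v_0$ leaves an $(\ell,a-1)$-decomposition of $G$. If $a=2$, then $G\subseteq H_{n,\ell,1}$. If $a\ge3$, apply Lemma~\ref{count} with $\ell$ and $a-1$ in place of $k$ and $a$. As $H_{n,\ell,x}\subseteq H_{n,k-1,x}$, the theorem follows. \qed

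\medskip
{\em Proof of Corollary \ref{cor}}.
(a) Take an extremal graph. By Theorem~\ref{paths}, we may assume that each component is either $K_s$ with $s\le k-1$ or $H_{s,k-1,a}$ with $s\ge k$. The number $\cN(F,K_s)$ is convex in $s$ for $0\le s\le k-1$. By \eqref{formula}, $\cN(F,H_{s,k-1,a})$ is convex in $s$ for $s\ge k-1$.

Suppose that two components differ from $K_{k-1}$. By convexity, we can move vertices from one to the other until one of them has order $0$ or $k-1$, and end with at least as many copies of $F$. Make any component of order $k-1$ complete. This reduces the number of components different from $K_{k-1}$, and we repeat until at most one is left.

(b) Adding bridges creates no cycles, so some extremal graph is connected. Each copy of $F$ lies in one block. We argue as in (a) with blocks in place of components, using Theorem~\ref{main}. A block now disappears when its order reaches $1$. \qed

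\end{document}
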